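\documentclass[twoside,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Oi}{O(\chi^{-\infty})}
\newcommand{\n}{\mathbf n}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bF}{\mathbf F}

\begin{document}

\title{\textbf{Global Dynamics and a Sharp Exclusion Principle for Competition Models with Large Advection and Allee Effect}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Competing species that all climb the same environmental gradient quickly are crowded onto the same few peaks of the habitat. We determine the outcome of this competition for any number of species, in any dimension, and for general growth laws with or without an Allee effect. We first prove that, under a non-degeneracy condition, every solution converges to a steady state, and we identify all stable steady states. Next, we show that two species can never stably share a non-degenerate peak in two or more dimensions. This exclusion principle is sharp: it fails in one dimension and at flat peaks in the plane. For the cubic strong Allee law we then list the possible winners. Selection favors weaker advection below an explicit Allee threshold and stronger advection above it. Finally, for logistic growth, the species with the smallest ratio of advection to diffusion excludes all the others.
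\end{abstract}

\section{Introduction}
We study the long-time behavior of $N$ competing populations governed by
\begin{align}\label{sys}
\left\{\begin{array}{ll}
\partial_tu_i=d_i\nabla\cdot(\nabla u_i-c_i\chi u_i\nabla A)+u_i\,g(x,U),\quad U:=u_1+\dots+u_N,&x\in\Omega,\ t>0,\\
(\nabla u_i-c_i\chi u_i\nabla A)\cdot\n=0,&x\in\partial\Omega,\ t>0,\\
u_i(x,0)\geq0,\quad i=1,\dots,N,&x\in\Omega.
\end{array}\right.
\end{align}
Here $\Omega\subset\mathbb R^n$ is a smooth bounded domain with outer normal $\n$, the signal $A$ and the growth rate $g$ are smooth, and the initial data are continuous on $\bar\Omega$. The constants $d_i>0$ and $0<c_1<\dots<c_N$ are fixed, and $\chi$ is large. The species differ only in how they move, and $c_i\chi$ is the ratio of advection to diffusion of species $i$. The model case is the strong Allee law
\begin{align}\label{cubic}
g(x,U)=(1-U)(U-\theta),\qquad 0<\theta<1.
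\end{align}
Large advection drives every species to the local maxima of $A$. We ask whether several species can share such a maximum and, if they cannot, which one keeps it.

\subsection{Allee Effect and Competition}
Under an Allee effect the per capita growth rate increases with density when the density is low. The effect is strong if $g(x,0)<0$ and weak if $g(x,0)>0$. Species with a common Allee law help each other where they are sparse and compete where they are dense. Consequently \eqref{sys} is not an order-preserving system, even for $N=2$.

Cosner and Rodriguez \cite{CR} introduced the one- and two-species versions of \eqref{sys} with a strong Allee effect, and observed numerically that directed movement can rescue a population from extinction. For river habitats, see \cite{WSW}. Kong and Wei \cite{KW} constructed spiky steady states for large $\chi$ and studied their linear stability. For two strongly advective species they derived the balance equations for a shared spike. They found such spikes to be unstable when $c_2/c_1$ is close to $1$ and $\theta$ is small, and concluded that aggressive species do not share a peak. Their analysis concerns particular steady states. It leaves open general ratios and thresholds, larger communities, and the behavior of general solutions. Degenerate maxima and boundary spikes are among the open problems they list.

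\subsection{Directed Movement and Selection}
For logistic growth, advection up a resource gradient was introduced by Belgacem and Cosner \cite{BC}; see \cite{LLL} for a survey. A strongly advective species can coexist with a purely diffusive one \cite{CCL}, and it then concentrates at maxima of the resource \cite{LN,Lam,CLL}. Chen, Hambrock and Lou \cite{CHL} discovered that selection acts against excessive advection. Under conditions on the resource, if one of two advection rates is large and fixed and the other tends to infinity, the more advective species dies out. Related results on an interval are in \cite{HL,LXZ}.

The global results in these works rely on the monotonicity of two-species logistic competition, which is lost for $N\geq3$. For many species without advection, Cantrell and Lam \cite{CL} proved exclusion by the slowest diffuser for certain open sets of diffusion rates. Multi-species systems with advection are also the subject of the recent preprint \cite{HZ}. We have not been able to consult its full text, so we cannot rule out some overlap with the logistic case of Theorem \ref{thm4} below.

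\subsection{Motivations and Main Results}
We make the following hypotheses on the signal.
\begin{itemize}
\item[(H1).] There are points $x_1,\dots,x_k\in\bar\Omega$, called \emph{peaks}, and disjoint compact convex sets $B_m\ni x_m$ with the following properties. On $B_m$ the function $a_m:=A(x_m)-A$ is convex and satisfies $a_m\geq a_0|x-x_m|^p$ for some $a_0,p>0$. The volume $v_m(t):=|\{x\in B_m:a_m<t\}|$ satisfies, for some $\lambda_m>0$,
\[
\lim_{t\to0^+}v_m(st)/v_m(t)=s^{\lambda_m}\qquad\text{for all }s>0.
\]
\item[(H2).] Either (a) each $B_m$ is a ball in $\Omega$ centered at $x_m$, $\partial_\n A<0$ on $\partial\Omega$, and $D^2A$ has a positive eigenvalue at every critical point other than the peaks; or (b) $k=1$ and $B_1=\bar\Omega$.
\end{itemize}
A non-degenerate interior maximum has $\lambda_m=n/2$. Thus (H1) and (H2a) cover every Morse function with $\partial_\n A<0$, and every smooth signal admitted in \cite{KW}. A flat peak $a_m=\sum_jy_j^{p_j}$, with $y=x-x_m$ and $p_j$ even, has $\lambda_m=\sum_j1/p_j$. Case (H2b) allows a boundary peak. For example, a river with $A=x$ on $(0,L)$ has $\lambda_1=1$.

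On the growth rate we assume:
\begin{itemize}
\item[(G1).] there are $K_0,\delta_0>0$ such that $g(x,U)\leq-\delta_0$ for $U\geq K_0$;
\item[(G2).] for each $m$ there is $b_m\geq0$ such that $g_m:=g(x_m,\cdot)$ satisfies $g_m'>0$ on $(0,b_m)$ and $g_m'<0$ on $(b_m,\infty)$.
\end{itemize}
This includes logistic growth ($b_m=0$) as well as weak and strong Allee effects.

Formally, movement balances first, so that
\begin{align}\label{profile}
u_i(x)=\sum_{m=1}^kS_{im}\,e^{-c_i\chi a_m(x)}\mathbf 1_{B_m}(x)+o(1)\quad\text{uniformly in }\bar\Omega.
\end{align}
Integrating \eqref{sys} near $x_m$ then suggests that the heights $S^m=(S_{1m},\dots,S_{Nm})$ obey
\begin{align}\label{ode}
\dot S_{im}=S_{im}F_m(c_i;S^m),\qquad
F_m(c;S):=\int_0^\infty g_m\Big(\sum_{j=1}^NS_je^{-c_js/c}\Big)\,d\gamma_m(s),
\end{align}
where $d\gamma_m=s^{\lambda_m-1}e^{-s}ds/\Gamma(\lambda_m)$. The number $F_m(c;S)$ is the growth rate at $x_m$ of a species with strategy $c$. For $N=2$, $\lambda_m=n/2$ and the law \eqref{cubic}, the equations $F_m(c_i;S)=0$ are the balance equations of \cite{KW}.

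Equilibria of \eqref{ode} and steady states of \eqref{sys} are always understood to be non-negative. A \emph{sink} is an equilibrium whose eigenvalues all have negative real part. A steady state is \emph{linearly stable} if it has the same property, and \emph{unstable} if some eigenvalue has positive real part. Our first result shows that \eqref{ode} governs all solutions of \eqref{sys}.

\begin{theorem}\label{thm1}
Assume (H1), (H2) and (G1), and suppose that all equilibria of \eqref{ode} are hyperbolic. Then there is $\chi_0$ such that the following hold for $\chi\geq\chi_0$.
\begin{itemize}
\item[(i).] System \eqref{sys} has finitely many steady states, and every solution converges uniformly to one of them as $t\to\infty$. Each steady state has the form \eqref{profile} as $\chi\to\infty$, with $S$ an equilibrium of \eqref{ode}, and distinct steady states have distinct $S$.
\item[(ii).] A steady state is linearly stable if and only if its $S$ is a sink. Every sink occurs in this way.
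\item[(iii).] The initial data whose solutions converge to a linearly stable steady state form an open and dense subset of the non-negative cone of $C(\bar\Omega)^N$.
\end{itemize}
\end{theorem}

The hyperbolicity assumption is verified in Theorems \ref{thm3} and \ref{thm4}. It is not needed for our central result, which decides whether a peak can be shared. Define
\begin{align}\label{Theta}
\Theta(\lambda):=\frac{1-\sqrt{1-(3/4)^\lambda}}{1+\sqrt{1-(3/4)^\lambda}},\qquad
\theta_c(\lambda):=\frac{2^{-\lambda}-3^{-\lambda}}{1-2^{-\lambda}}.
\end{align}

\begin{theorem}\label{thm2}
Assume (H1), (H2), (G1) and (G2), and fix a peak $x_m$.
\begin{itemize}
\item[(i).] Let $\lambda_m\geq1$ and $\eta>0$. For all large $\chi$, every steady state with $u_i(x_m)\geq\eta$ and $u_j(x_m)\geq\eta$ for some $i\neq j$ is unstable.
\item[(ii).] Let $\lambda_m<1$. Then $\theta_c(\lambda_m)<\Theta(\lambda_m)$. Take $N=2$, let $g$ be given by \eqref{cubic} with $\theta_c(\lambda_m)<\theta<\Theta(\lambda_m)$, and fix $c_2/c_1$ sufficiently large. For all large $\chi$ there is a linearly stable steady state of the form \eqref{profile} with $S_{1m}>0$ and $S_{2m}>0$.
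\end{itemize}
\end{theorem}

\begin{remark}
At non-degenerate interior peaks, exclusion therefore holds for all growth laws and all strategies exactly when $n\geq2$. For $n=1$, stable sharing occurs for $0.444\leq\theta\leq0.464$. The plane is the borderline case. At a degenerate interior peak in $\mathbb R^2$ we have $a_m\leq C(y_1^2+|y|^3)$ in suitable coordinates, so $\lambda_m\leq5/6$ and part (ii) applies.
\end{remark}

We next identify the winners under the law \eqref{cubic}. For $\theta<\Theta(\lambda)$, let $S_-<S_+$ be the two positive zeros of
\begin{align}\label{hcubic}
h_\lambda(S):=-\theta+(1+\theta)2^{-\lambda}S-3^{-\lambda}S^2.
\end{align}
For $\lambda=n/2$ these are the two spike heights of \cite{KW}. We shall see that for $\lambda\geq1$ the function
\begin{align}\label{fcubic}
f(r):=-\theta+(1+\theta)S_+\Big(\frac r{r+1}\Big)^\lambda-S_+^2\Big(\frac r{r+2}\Big)^\lambda,\qquad r>0,
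\end{align}
has exactly two zeros, counted with multiplicity. One is $1$, and we denote the other by $\rho$. We call species $i$ \emph{uninvadable} if no ratio $c_j/c_i$ lies strictly between $1$ and $\rho$.

\begin{theorem}\label{thm3}
Assume (H1) and (H2) with $\lambda_1=\dots=\lambda_k=\lambda\geq1$, and let $g$ be given by \eqref{cubic}.
\begin{itemize}
\item[(i).] If $\theta>\Theta(\lambda)$ and $\chi$ is large, every solution tends to zero.
\item[(ii).] For all but at most $N(N-1)$ values of $\theta\in(0,\Theta(\lambda))$, Theorem \ref{thm1} applies. The linearly stable steady states are exactly those in which each peak is either empty or carries one spike, of height $S_++o(1)$, of an uninvadable species. There are $(1+\nu)^k$ of them, where $\nu\geq1$ is the number of uninvadable species.
\item[(iii).] We have $\rho<1$ for $\theta<\Theta(\lambda+1)$, and $\rho>1$ for $\Theta(\lambda+1)<\theta<\Theta(\lambda)$. For $\lambda=1$,
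\[
\rho=\frac{2\theta}{(S_+-1)(S_+-\theta)}.
\]
\end{itemize}
\end{theorem}

Thus the direction of selection reverses at $\theta=\Theta(\lambda+1)$. Below this value a resident is displaced by slightly less advective competitors, and above it by slightly more advective ones.

\begin{remark}
At non-degenerate peaks in the plane, $\Theta(1)=1/3$ and $\Theta(2)\approx0.204$. For $\theta=0.3$ we get $S_+=6/5$ and $\rho=10/3$. A spike of species $1$ is then unstable whenever $1<c_2/c_1<10/3$; for instance $f(2)=1/50$. So the statement in \cite[Theorem 1.4]{KW} that unshared spikes of the larger height are stable needs the additional condition that the absent species cannot invade.
\end{remark}

Without a strong Allee effect there is a single winner.

\begin{theorem}\label{thm4}
Assume (H1), (H2), (G1) and (G2). Suppose that at each peak either $b_m=0$ and $g_m(0)\neq0$, or $\lambda_m\geq1$ and $g_m(0)>0$. For all large $\chi$ there is a steady state $(u_1^*,0,\dots,0)$ that attracts every solution with $u_1(\cdot,0)\not\equiv0$. The function $u_1^*$ has spikes exactly at the peaks with $g_m(0)>0$.
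\end{theorem}

In particular this covers $g=A(x)-U$ when $A(x_m)\neq0$ for all $m$. It establishes selection against large advection for any number of species, any number of peaks and any diffusion rates.

The idea that fast movement reduces a reaction-diffusion system to an ODE goes back to work on large diffusion \cite{CHS}, and it was applied to $N$ competitors in \cite{CML}. In our setting the densities become singular, and the natural weights $e^{c_i\chi A}$ of different species and peaks are not comparable. We avoid weights altogether by working in $L^1$. Our analysis of \eqref{ode} uses sign-change arguments in the spirit of \cite{Karlin}. Its main new step is an explicit unstable direction at every shared peak with $\lambda_m\geq1$.

Section \ref{sec2} derives \eqref{ode}. Section \ref{sec3} treats the linearized problem and proves Theorem \ref{thm1}. Section \ref{sec4} analyzes competition at one peak and proves Theorems \ref{thm2}--\ref{thm4}. Section \ref{sec5} contains a discussion.

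\section{Reduction to the Heights of the Spikes}\label{sec2}
In this section and the next we assume (H1), (H2) and (G1). The letters $C$ and $\kappa$ denote positive constants independent of $\chi$ and of the solution. We write $\Oi$ for a quantity that is $O(\chi^{-K})$ for every $K$. Increasing $p$ if necessary, we assume $p\geq4$, and we set $\tau:=\chi^{-1/p}$.

\subsection{Approximate Solutions}
In case (H2a), choose smaller balls $B_m'$ centered at $x_m$ with $\max_{B_m'}a_m\leq\frac12\min_{\partial B_m}a_m$. Choose smooth cut-off functions $0\leq\zeta_m\leq1$, supported in the interior of $B_m$ and equal to $1$ on $B_m'$. In case (H2b), let $B_1'=\bar\Omega$ and $\zeta_1=1$. Define
\[
E_{im}:=\zeta_me^{-c_i\chi a_m},\qquad \pi_{im}:=\frac{E_{im}}{\int_\Omega E_{im}},\qquad
\cP[S]:=\Big(\sum_mS_{im}E_{im}\Big)_{i=1}^N.
\]
Convexity gives $v_m(st)\leq s^nv_m(t)$ for $s\geq1$, and Lipschitz continuity gives $v_m(t)\geq\kappa t^n$ for small $t$. Hence
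\begin{align}\label{vol}
\kappa v_m(1/\chi)\leq\int_\Omega E_{im}\leq Cv_m(1/\chi),\qquad v_m(1/\chi)\geq\kappa\chi^{-n}.
\end{align}
The same inequality for $v_m(st)$ controls the tails uniformly. So (H1) implies that, for bounded continuous $\phi$,
\begin{align}\label{gamma}
\int_\Omega\phi(x,\chi a_m(x))\,\pi_{im}\,dx\longrightarrow\int_0^\infty\phi(x_m,s/c_i)\,d\gamma_m(s)\qquad\text{as }\chi\to\infty.
\end{align}
Let $\cL_iz:=d_i\nabla\cdot(\nabla z-c_i\chi z\nabla A)$ with the no-flux condition. Its semigroup $T_i(t)$ is positive and preserves mass, so it is a contraction on $L^1(\Omega)$. The function $\pi_{im}$ satisfies the no-flux condition and is $\Oi$ outside $B_m'$. Moreover $\cL_i\pi_{im}=\Oi$ uniformly.

\subsection{Relaxation to the Peaks}
The next lemma shows that movement alone turns any density into a combination of the $\pi_{im}$ within time $\tau$.

\begin{lemma}\label{mix}
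There are measurable functions $q_{im}\geq0$, with $\sum_mq_{im}=1$ and $q_{im}=1$ on $B_m'$, such that for all $z\in L^1(\Omega)$ and $\tau\leq t\leq1$,
\begin{align}\label{mixing}
\Big\|T_i(t)z-\sum_m\Big(\int_\Omega q_{im}z\Big)\pi_{im}\Big\|_\infty=\Oi\|z\|_1.
\end{align}
\end{lemma}

\begin{proof}
Fix $i$ and put $\beta=c_i\chi$. After rescaling time we may take $d_i=1$, provided we treat $\kappa_1\tau\leq t\leq1/\kappa_1$ for an arbitrary fixed $\kappa_1>0$. Then $T_i(t)\delta_x$ is the law of the reflected diffusion $X_t$ that starts at $x$ and has generator $\cG=\Delta+\beta\nabla A\cdot\nabla$. Let $\sigma$ be the hitting time of $\bigcup_mB_m'$, and set $q_{im}(x):=\mathbb P_x(X_\sigma\in B_m')$. Steps 1 and 2 are needed only in case (H2a).

\medskip\noindent\textbf{Step 1: reaching a peak.}
By convexity, $x_m$ is the only critical point in $B_m$. The remaining critical points therefore form a compact set, on which the largest eigenvalue of $D^2A$ is at least some $2\alpha>0$. Take a smooth function $\phi$ with $\phi=0$ on $(-\infty,\alpha]$ and $\phi=1$ on $[2\alpha,\infty)$. Define
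\[
Z:=\phi(D^2A)\nabla A,\qquad Z_\beta:=(|Z|^2+1/\beta)^{1/2}.
\]
Then $DZ=\phi(D^2A)D^2A+O(|\nabla A|)$. Since $Z$ lies in the span of the eigenvectors of $D^2A$ with eigenvalue at least $\alpha$, we have
\[
Z\cdot(DZ\,\nabla A)\geq\alpha|Z|^2-C|Z||\nabla A|^2.
\]
Direct differentiation gives $\Delta Z_\beta\geq|DZ|^2/(\beta Z_\beta^3)-|\Delta Z|$. Thus
\begin{align}\label{GZ}
\cG Z_\beta\geq\frac{|DZ|^2}{\beta Z_\beta^3}+\frac{\alpha\beta|Z|^2}{Z_\beta}-C-C\beta|\nabla A|^2.
\end{align}
By compactness there is $\delta>0$ such that $|DZ|\geq\alpha$ at every point outside $\bigcup B_m'$ where $|\nabla A|\leq\delta$. At such a point the first two terms in \eqref{GZ} add up to at least $\kappa\sqrt\beta$. Indeed, the first is this large if $|Z|^2\leq1/\beta$, and the second is otherwise.

Now let $W:=A+\eta Z_\beta$ with $\eta>0$ small and fixed. Since $\cG A\geq\beta|\nabla A|^2-C$ and $|\nabla Z_\beta|\leq C$, for large $\beta$ we obtain
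\[
\cG W\geq\kappa\sqrt\beta\ \text{ outside }\textstyle\bigcup B_m',\qquad\partial_\n W\leq0\ \text{ on }\partial\Omega,\qquad|W|\leq C.
\]
It\^o's formula yields $\sup_x\mathbb E_x\sigma\leq C/\sqrt\beta$. By the Markov property, $\mathbb P_x(\sigma>t/2)\leq2e^{-\kappa t\sqrt\beta}$. This is $\Oi$ for $t\geq\kappa_1\tau$, because $p\geq4$.

\medskip\noindent\textbf{Step 2: staying near the peak.}
In $B_m$,
\[
\cG e^{\beta a_m/2}=\Big(\frac\beta2\Delta a_m-\frac{\beta^2}4|\nabla a_m|^2\Big)e^{\beta a_m/2}.
\]
Where this is positive we have $|\nabla a_m|\leq C/\sqrt\beta$, and hence $a_m\leq C/\sqrt\beta$ by convexity. So $\cG e^{\beta a_m/2}\leq C\beta e^{C\sqrt\beta}$ throughout $B_m$. Put $a_*=\min_{\partial B_m}a_m$. By It\^o's formula, a path starting in $B_m'$ reaches $\partial B_m$ before time $1/\kappa_1$ with probability at most
\[
e^{-\beta a_*/2}\big(e^{\beta a_*/4}+C\beta e^{C\sqrt\beta}\big)=\Oi.
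\]

\medskip\noindent\textbf{Step 3: mixing near the peak.}
Let $Y_t$ be the diffusion with generator $\cG$ reflected at $\partial B_m$, and let $Q_t$ be its semigroup. We use the classical Bernstein--Bakry--\'Emery gradient bound \cite{BGL}. If $\varphi=Q_t\varphi_0$, the concavity of $A$ makes $2t|\nabla\varphi|^2+\varphi^2$ a subsolution of $\partial_t-\cG$. The convexity of $B_m$ makes its outer normal derivative non-positive. Therefore
\[
\|\nabla Q_t\varphi_0\|_\infty\leq(2t)^{-1/2}\|\varphi_0\|_\infty.
\]
Next, $\nabla A\cdot(x-x_m)\leq-a_m\leq-a_0|x-x_m|^p$ in $B_m$. By Jensen's inequality, $y(t):=\mathbb E|Y_t-x_m|^2$ satisfies $y'\leq2n-2a_0\beta y^{p/2}$. With $\ell:=\beta^{-2/p}$ this gives $y(\ell)\leq C\ell$ for every starting point. Combining the two bounds,
\[
\operatorname{osc}Q_{t+\ell}\varphi_0\leq C(\ell/t)^{1/2}\operatorname{osc}\varphi_0.
\]
So the oscillation is halved in a time $C\ell$. Since $\tau/\ell\geq\kappa\chi^{1/p}$, for $t\geq\kappa_1\tau/2$ the law of $Y_t$ is within $\Oi$ in total variation of its invariant law. That law is proportional to $e^{-\beta a_m}\mathbf 1_{B_m}$, and it differs from $\pi_{im}$ by $\Oi$.

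\medskip\noindent\textbf{Step 4: conclusion.}
In case (H2a) the processes $X$ and $Y$ agree until they reach $\partial B_m$, and in case (H2b) they are the same. Steps 1--3 and the strong Markov property at $\sigma$ give \eqref{mixing} with the $L^1$ norm on the left.

Let $w$ be the function inside that norm. It solves $w_t=\cL_iw+\Oi\|z\|_1$ with the no-flux condition. In the variables $(\chi x,\chi^2t)$ this is a conormal problem in divergence form, with bounded coefficients and a uniformly smooth boundary. The local maximum estimate on unit cylinders \cite[Chapter VI]{Lieb} gives
\[
\|w(t)\|_\infty\leq C\chi^n\sup_{t-\chi^{-2}\leq s\leq t}\|w(s)\|_1+\Oi\|z\|_1,
\]
which proves \eqref{mixing}.
\end{proof}

\subsection{A Priori Estimate}
\begin{proposition}\label{apriori}
There is $R_0$ such that, for all large $\chi$, every solution of \eqref{sys} is global and satisfies $\limsup_{t\to\infty}\|u(t)\|_\infty<R_0$.
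\end{proposition}

\begin{proof}
Let $\bar g\geq0$ be an upper bound for $g$. By comparison, $u_i(t)\leq e^{\bar gs}T_i(s)u_i(t-s)$, so solutions are global. By (G1),
\begin{align}\label{Ug}
Ug(x,U)\leq-\delta_0U+(\bar g+\delta_0)U\mathbf 1_{\{U\leq K_0\}}.
\end{align}
Integrating the sum of the equations shows that $\|U(t)\|_1\leq C$ for large $t$. Lemma \ref{mix} then gives
\[
u_i(t)\leq C\sum_m\Big(\int_\Omega q_{im}u_i(t-1)\Big)\pi_{im}+\Oi.
\]
In particular $u_i=\Oi$ outside $\bigcup B_m'$ for large $t$, so we may replace $q_{im}$ by $\zeta_m$ in this bound. With $M_m(t):=\int_\Omega\zeta_mU(t)$ we get
\begin{align}\label{Ubound}
U(t)\leq C\sum_mM_m(t-1)\sum_i\pi_{im}+\Oi.
\end{align}

Now test the equations against $\zeta_m$. The derivatives of $\zeta_m$ are supported where $U=\Oi$. We split the last term of \eqref{Ug} according to whether $\chi a_m<L$ or $\chi a_m\geq L$, and use \eqref{Ubound} on the second part. This yields
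\[
M_m'(t)\leq-\delta_0M_m(t)+Cv_m(L/\chi)+CM_m(t-1)\sum_i\int_{\{\chi a_m\geq L\}}\pi_{im}+\Oi.
\]
By \eqref{gamma} we can fix $L$ so that the coefficient of $M_m(t-1)$ is at most $\delta_0/2$ for all large $\chi$. As $M_m$ is bounded, it follows that $\limsup_{t\to\infty}M_m\leq Cv_m(1/\chi)$. Since $\pi_{im}\leq C/v_m(1/\chi)$ by \eqref{vol}, the claim follows from \eqref{Ubound}.
\end{proof}

\subsection{Reduced Problem}
Write \eqref{ode} as $\dot S=\bF(S)$ on $[0,\infty)^{Nk}$. For a solution of \eqref{sys}, define
\[
S_{im}(t):=\int_\Omega\zeta_mu_i(t)\Big/\int_\Omega E_{im}.
\]

\begin{proposition}\label{reduce}
Fix $R\geq1$. If $\|u\|_\infty\leq R$ on the time interval $[t-\tau,t]$, then $0\leq S_{im}(t)\leq2R$ and
\[
\|u(t)-\cP[S(t)]\|_\infty+|\dot S(t)-\bF(S(t))|=o(1)\qquad\text{as }\chi\to\infty,
\]
uniformly in $t$ and in the solution.
\end{proposition}

\begin{proof}
On this interval $|g(x,U)|\leq C$. So $u_i(t)$ lies between $e^{-C\tau}T_i(\tau)u_i(t-\tau)$ and $e^{C\tau}T_i(\tau)u_i(t-\tau)$. By Lemma \ref{mix} there are numbers $\sigma_{im}\geq0$ with
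\begin{align}\label{shape}
u_i(x,t)=(1+O(\tau))\sum_m\sigma_{im}E_{im}(x)+\Oi.
\end{align}
Evaluating at $x_m$ gives $\sigma_{im}\leq R+o(1)$. Integrating against $\zeta_m$ gives $S_{im}(t)=\sigma_{im}+O(\tau)$. This proves the bound on $S$ and the estimate for $u$.

Finally, test the $i$-th equation against $\zeta_m$. By \eqref{shape} and \eqref{vol},
\[
\dot S_{im}=S_{im}\int_\Omega g\Big(x,\sum_jS_{jm}e^{-c_j\chi a_m}\Big)\pi_{im}\,dx+o(1).
\]
By \eqref{gamma} the integral tends to $F_m(c_i;S^m)$, uniformly for bounded $S$.
\end{proof}

The reduced problem has a gradient structure. Let $G_m(U):=\int_0^Ug_m$ and
\[
V_m(S):=\frac1{\Gamma(\lambda_m)}\int_0^\infty G_m\Big(\sum_jS_je^{-c_js}\Big)s^{\lambda_m-1}ds.
\]
Then $\partial V_m/\partial S_i=c_i^{-\lambda_m}F_m(c_i;S)$. So on bounded sets $V:=\sum_mV_m(S^m)$ satisfies
\begin{align}\label{lyap}
\nabla V\cdot\bF=\sum_{i,m}c_i^{-\lambda_m}S_{im}F_m(c_i;S^m)^2\geq\kappa|\bF|^2.
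\end{align}
The Jacobian $J=D\bF$ is block diagonal. Its $m$-th block is
\begin{align}\label{jac}
J^m_{ij}=\delta_{ij}F_m(c_i;S^m)+S_{im}c_i^{\lambda_m}H^m_{ij},\qquad H^m:=D^2V_m(S^m).
\end{align}

\section{Eigenvalue Estimates and Global Convergence}\label{sec3}
Fix an equilibrium $S^*$ of \eqref{ode} with Jacobian $J$, and let
\[
\cN_\delta:=\{u\in C(\bar\Omega)^N:\ u\geq0,\ \|u-\cP[S^*]\|_\infty\leq\delta\}.
\]

\subsection{The Linearized Problem}
Let $B^*(x)$ be the Jacobian of the reaction terms $(u_ig(x,U))_i$ at $u=\cP[S^*](x)$. We work on $X=L^1(\Omega)^N$, with norm $\|\cdot\|$. Define the contractions $\cQ:X\to\mathbb R^{Nk}$ and $\cJ:\mathbb R^{Nk}\to X$ by
\[
(\cQ z)_{im}:=\int_\Omega q_{im}z_i,\qquad(\cJ w)_i:=\sum_mw_{im}\pi_{im}.
\]
Then $\cQ\cJ=I+o(1)$. By \eqref{gamma}, $\cQ B^*\cJ$ converges to the block diagonal matrix $M$ with
\[
M^m_{ij}=\delta_{ij}F_m(c_i;S^{*m})+S^*_{im}H^m_{ij}c_j^{\lambda_m}.
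\]
By \eqref{jac}, $M$ is conjugate to $J$ by the diagonal matrix with entries $c_i^{\lambda_m}$.

\begin{lemma}\label{lin}
Let $B(x,t)$ be a continuous matrix function with $\|B-B^*\|_\infty\leq\delta\leq1$ for $0\leq t\leq1$. Let $\Phi$ be the time-one operator of $\partial_tz_i=\cL_iz_i+(Bz)_i$. Then
\[
\|\Phi-\cJ e^M\cQ\|_{X\to X}\leq C\delta+o(1).
\]
\end{lemma}

\begin{proof}
Let $\|z(0)\|=1$ and $T=\operatorname{diag}(T_i)$. Duhamel's formula
\[
z(t)=T(t)z(0)+\int_0^tT(t-s)B(s)z(s)\,ds
\]
gives $\|z(t)\|\leq C$. Set $w(t):=\cQ z(0)+\int_0^t\cQ B(s)z(s)\,ds$. By Lemma \ref{mix}, $T(s)=\cJ\cQ+\Oi$ in operator norm for $\tau\leq s\leq1$. Hence $\|z(t)-\cJ w(t)\|\leq C\tau$ for $\tau\leq t\leq1$. Substituting this into the definition of $w$, we find
\[
w(t)=\cQ z(0)+\int_0^tMw(s)\,ds+O(\delta)+o(1).
\]
Gronwall's inequality gives $w(1)=e^M\cQ z(0)+O(\delta)+o(1)$, and the lemma follows.
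\end{proof}

\subsection{Stability Analysis}
\begin{proposition}\label{local}
For every sufficiently small $\delta>0$ the following hold when $\chi$ is large.
\begin{itemize}
\item[(i).] If $J$ has an eigenvalue with positive real part, every steady state in $\cN_\delta$ is unstable.
\item[(ii).] If $S^*$ is hyperbolic, at most one solution is defined and lies in $\cN_\delta$ for all $t\in\mathbb R$. Such a solution is a hyperbolic steady state, and it is linearly stable if and only if $S^*$ is a sink. Every solution that eventually stays in $\cN_\delta$ converges to it.
\item[(iii).] If $S^*$ is a sink, this steady state exists and equals $\cP[S^*]+o(1)$. Its $i$-th component vanishes if $S^*_{im}=0$ for all $m$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $K=\cJ e^M\cQ$. Its non-zero eigenvalues are those of the matrix $e^M\cQ\cJ=e^M+o(1)$, with the same multiplicities, and
\[
(\xi-K)^{-1}=\xi^{-1}\big(I+\cJ(\xi-e^M\cQ\cJ)^{-1}e^M\cQ\big).
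\]
This resolvent is bounded, uniformly in large $\chi$, on any circle $|\xi|=r>0$ that avoids the spectrum of $e^M$. Apply Lemma \ref{lin} to the linearization at a steady state in $\cN_\delta$. By comparing Riesz projections, we see that the compact operator $\Phi$ has no spectrum on the circle, and has as many eigenvalues outside it as $e^M$. Taking $r$ slightly larger than $1$ proves (i). Taking $r=1$ proves the spectral assertions in (ii).

Next let $S^*$ be hyperbolic, and let $z$ be the difference of two solutions that lie in $\cN_\delta$ for all $t\in\mathbb R$. Then $z$ solves a linear system as in Lemma \ref{lin}, with $\|B-B^*\|_\infty\leq C\delta$. Put $w_l=\cQ z(l)$ for $l\in\mathbb Z$, and $\varepsilon=C\delta+o(1)$. We have
\[
|w_{l+1}-e^Mw_l|\leq\varepsilon\|z(l)\|,\qquad\|z(l+1)\|\leq C|w_l|+\varepsilon\|z(l)\|.
\]
The sequence $w_l$ is bounded and $e^M$ is hyperbolic, so the first inequality gives $\sup_l|w_l|\leq C\varepsilon\sup_l\|z(l)\|$. The second then gives $\sup_l\|z(l)\|\leq C\varepsilon\sup_l\|z(l)\|$. Hence $z=0$ when $\varepsilon$ is small.

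A solution of this kind therefore coincides with its time translates, so it is stationary. If a solution eventually stays in $\cN_\delta$, its orbit is precompact by parabolic regularity. Its $\omega$-limit set is non-empty and consists of solutions of the kind just considered. This completes the proof of (ii).

For (iii), take $u_i(0)=T_i(\tau)\cP[S^*]_i$. By Lemma \ref{mix}, $T_i(t)u_i(0)=\cP[S^*]_i+\Oi$ for $0\leq t\leq\tau$. Comparison gives $u(t)=\cP[S^*]+o(1)$ on $[0,\tau]$, and $S(\tau)=S^*+o(1)$. As long as $u$ remains in $\cN_\delta$, Proposition \ref{reduce} gives $\dot S=\bF(S)+o(1)$ for $t\geq\tau$. A quadratic Lyapunov function at the sink then shows that $S(t)=S^*+o(1)$, and so $u(t)=\cP[S^*]+o(1)$. Thus $u$ never leaves $\cN_\delta$, and it converges by (ii). Components that vanish initially vanish for all time.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
By (G1), $F_m(c_i;S)<0$ when $S_i$ is large. The equilibria of \eqref{ode} are therefore bounded. Being hyperbolic, they are finite in number. Choose $\delta$ so that Proposition \ref{local} applies to each of them and the $\delta$-balls around them, in the maximum norm, are disjoint.

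Let $u$ be any solution. By Propositions \ref{apriori} and \ref{reduce}, for large $t$ the vector $S(t)$ stays in a fixed compact set and $\dot S=\bF(S)+o(1)$. By \eqref{lyap},
\[
\frac d{dt}V(S)\geq\kappa|\bF(S)|^2-o(1).
\]
Since $|\dot S|\leq C$, there is $\kappa_0>0$ such that each passage from distance $\delta/4$ to distance $\delta/2$ from an equilibrium raises $V$ by at least $\kappa_0$. Fix $\delta'<\delta/4$ so that $V$ oscillates by less than $\kappa_0/3$ on the $\delta'$-ball around each equilibrium. For large $\chi$, $V$ increases at a rate bounded from below while $S$ is outside these balls. So $S$ visits them at arbitrarily late times.

Suppose $S$ leaves the $\delta'$-ball around an equilibrium $S^a$ and reaches distance $\delta/2$ from $S^a$ before it next enters a $\delta'$-ball, say the one around $S^b$. Then $V(S^b)\geq V(S^a)+\kappa_0/3$. This can happen only finitely often. Hence $S(t)$ eventually stays within $\delta/2$ of one equilibrium, and $u(t)$ stays in the corresponding $\cN_\delta$. By Proposition \ref{local}(ii), $u$ converges to the unique steady state there.

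In particular every steady state lies in one of the sets $\cN_\delta$. Its heights satisfy $\bF(S)=o(1)$, so it has the form \eqref{profile}. This proves (i), and (ii) follows from Proposition \ref{local}.

For (iii) we use a standard argument; compare \cite{Henry}. The basins of the linearly stable steady states are open. Extend $g$ smoothly to $U<0$. The time-one map $\Psi$ of \eqref{sys} is then $C^1$ near the non-negative cone of $C(\bar\Omega)^N$. Every other steady state is a hyperbolic unstable fixed point of $\Psi$. By the stable manifold theorem, it has a closed neighborhood $\mathcal O$ such that the points whose forward orbits stay in $\mathcal O$ lie in a hypersurface $\{\omega=0\}$, where $\omega$ is $C^1$ and $D\omega\neq0$.

Suppose (iii) fails. By Baire's theorem there are a non-empty open set of positive data, one such $\mathcal O$, and $l\in\mathbb N$ such that $\omega\circ\Psi^l=0$ on that open set. Then $D\Psi^l$ does not have dense range. So the adjoint of a linearized system has a solution with non-zero data at time $l$ that vanishes at time $0$. Each $\cL_i$ is self-adjoint in a weighted $L^2$ space and the coupling is bounded. This contradicts backward uniqueness \cite{LM}. \qed

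\section{Competition at a Single Peak}\label{sec4}
We now assume (G2) as well. We fix a peak and drop the index $m$.

\subsection{The Invasion Rate}
For $S\neq0$, the total density $U(s):=\sum_jS_je^{-c_js}$ is strictly decreasing in $s$. Set
\[
\psi(s):=g'(U(s))\,|U'(s)|.
\]
By (G2) there is $s_0\in[0,\infty]$ such that
\begin{align}\label{sign}
\psi<0\ \text{ on }(0,s_0),\qquad\psi>0\ \text{ on }(s_0,\infty).
\end{align}
Differentiating \eqref{ode} in $c$ and replacing $s$ by $cs$, we obtain
\begin{align}\label{Fprime}
\partial_cF(c;S)=\frac{c^{\lambda-1}}{\Gamma(\lambda)}\int_0^\infty\psi(s)\,s^\lambda e^{-cs}\,ds.
\end{align}

\begin{proposition}\label{uni}
Let $S\neq0$. Then $\partial_cF(\cdot\,;S)$ has at most one zero, and there it changes sign from positive to negative. Moreover $F(0^+;S)=g(0)$ and $F(\infty;S)=g(U(0))$. In particular $F(\cdot\,;S)$ has at most two zeros, so at most two species are present in any equilibrium.
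\end{proposition}

\begin{proof}
If $s_0$ is $0$ or $\infty$, then $\partial_cF$ has a fixed sign. Otherwise $\int_0^\infty\psi s^\lambda e^{-c(s-s_0)}ds$ has the sign of $\partial_cF$. It is strictly decreasing in $c$, because $(s-s_0)\psi>0$ for $s\neq s_0$. The limits follow by dominated convergence.
\end{proof}

\subsection{Equilibria with Two Species}
\begin{proposition}\label{saddle}
If $\lambda\geq1$, every equilibrium with two species present is hyperbolic and has a positive eigenvalue.
\end{proposition}

\begin{proof}
Label the two species so that their strategies are $c_1<c_2$. Both are zeros of $F(\cdot\,;S)$, so $F(c_j;S)\neq0$ for every absent species $j$. By \eqref{jac}, these numbers are eigenvalues of $J$. The other two eigenvalues are those of $\operatorname{diag}(S_ic_i^\lambda)H$, where $H=(H_{ij})_{i,j=1,2}$. It suffices to show that the symmetric matrix $H$ is indefinite, since the product then has negative determinant.

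Up to the factor $\Gamma(\lambda)$, the quadratic form of $H$ is
\[
\mathcal H(\varphi):=\int_0^\infty g'(U)\varphi^2s^{\lambda-1}ds,\qquad\varphi\in\operatorname{span}\{e^{-c_1s},e^{-c_2s}\}.
\]
Integrate \eqref{Fprime} from $c_1$ to $c_2$. Since $F(c_1;S)=F(c_2;S)$, we get
\begin{align}\label{balance}
\int_0^\infty\psi D\,ds=0,\qquad D(s):=s^\lambda\int_{c_1}^{c_2}c^{\lambda-1}e^{-cs}dc>0.
\end{align}
In particular $0<s_0<\infty$. Define
\[
R_\varphi(s):=\frac{\varphi^2s^{\lambda-1}}{|U'|D}=\frac{\varphi^2}{s\,|U'|\int_{c_1}^{c_2}c^{\lambda-1}e^{-cs}dc}.
\]
By \eqref{balance},
\[
\mathcal H(\varphi)=\int_0^\infty\psi D\,R_\varphi\,ds=\int_0^\infty\psi(s)D(s)\big(R_\varphi(s)-R_\varphi(s_0)\big)\,ds.
\]
In view of \eqref{sign}, $\mathcal H(\varphi)>0$ if $R_\varphi$ is strictly increasing, and $\mathcal H(\varphi)<0$ if $R_\varphi$ is strictly decreasing.

First take $\varphi=e^{-c_1s}-e^{-c_2s}=s\int_{c_1}^{c_2}e^{-cs}dc$. This perturbation exchanges one species for the other while keeping the density at the peak fixed. Then
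\[
R_\varphi=\frac{1-e^{-(c_2-c_1)s}}{c_1S_1+c_2S_2e^{-(c_2-c_1)s}}\cdot\frac1{\langle c^{\lambda-1}\rangle_s},
\]
where $\langle\cdot\rangle_s$ is the average over $c\in[c_1,c_2]$ with weight $e^{-cs}$. The first factor is positive and strictly increasing. For the second,
\[
\frac d{ds}\langle c^{\lambda-1}\rangle_s=\langle c\rangle_s\langle c^{\lambda-1}\rangle_s-\langle c\cdot c^{\lambda-1}\rangle_s\leq0
\]
by Chebyshev's inequality, since $c^{\lambda-1}$ is non-decreasing. This is the only place where $\lambda\geq1$ is used. Hence $\mathcal H(\varphi)>0$.

Next take $\varphi=e^{-c_2s}$. Then
\[
\frac1{R_\varphi}=s\,\big(c_1S_1e^{(c_2-c_1)s}+c_2S_2\big)\int_{c_1}^{c_2}c^{\lambda-1}e^{(c_2-c)s}dc
\]
is strictly increasing, so $\mathcal H(\varphi)<0$. Thus $H$ is indefinite.
\end{proof}

\subsection{Equilibria with One Species}
All eigenvalues at the equilibrium $0$ equal $g(0)$. Species $i$ alone, with height $S>0$, is an equilibrium exactly when $h(S)=0$, where
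\[
h(S):=\int_0^\infty g(Se^{-s})\,d\gamma(s).
\]
By \eqref{jac}, its eigenvalues are
\begin{align}\label{eigs}
Sh'(S)\quad\text{and}\quad f_S(c_j/c_i),\ j\neq i,\qquad\text{where }f_S(r):=\int_0^\infty g(Se^{-s/r})\,d\gamma(s).
\end{align}
Proposition \ref{uni} applies to $f_S$, and $f_S(1)=0$.

\begin{lemma}\label{huni}
If $b=0$ or $\lambda\geq1$, then $h'$ has at most one zero in $(0,\infty)$, and there it changes sign from positive to negative.
\end{lemma}

\begin{proof}
If $b=0$, then $h'<0$. Let $b>0$ and $t_0=\ln b$. The sign of $h'(e^t)$ is that of
\[
\int_{-\infty}^tg'(e^y)e^{2y}(t-y)^{\lambda-1}dy,
\]
which is positive for $t\leq t_0$. For $t>t_0$, divide by $(t-t_0)^{\lambda-1}$. The factor $((t-y)/(t-t_0))^{\lambda-1}$ is non-increasing in $t$ for $y<t_0$, where $g'>0$. It is non-decreasing for $t_0<y<t$, where $g'<0$, and this second range grows with $t$. So the quotient is strictly decreasing.
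\end{proof}

For the law \eqref{cubic}, the identity $\int_0^\infty e^{-as}d\gamma=(1+a)^{-\lambda}$ shows that $h=h_\lambda$ and $f_{S_+}=f$, as in \eqref{hcubic} and \eqref{fcubic}. The discriminant of $h_\lambda$ is positive exactly when $4\theta/(1+\theta)^2<(3/4)^\lambda$, that is, when $\theta<\Theta(\lambda)$. Furthermore, with $\theta_c=\theta_c(\lambda)$,
\begin{align}\label{roots}
h_\lambda(1)=(1-2^{-\lambda})(\theta_c-\theta),\qquad S_-S_+=3^\lambda\theta,\qquad3^\lambda\theta_c=\frac{3^\lambda-2^\lambda}{2^\lambda-1}.
\end{align}
By the convexity or concavity of $t\mapsto t^\lambda$, the last quantity is at least $1$ if $\lambda\geq1$, and less than $1$ if $\lambda<1$.

\subsection{Proofs of the Competition Theorems}
\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Suppose the claim fails for steady states $u$ along a sequence $\chi\to\infty$. By Propositions \ref{apriori} and \ref{reduce}, along a subsequence $u=\cP[S^*]+o(1)$, where $S^*$ is an equilibrium with two species present at $x_m$. By Proposition \ref{saddle}, $J$ has a positive eigenvalue. By Proposition \ref{local}(i), $u$ is unstable for large $\chi$, a contradiction.

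(ii) At $\theta=\theta_c$ the zeros of $h_\lambda$ are $1$ and $3^\lambda\theta_c<1$. They are distinct, so $\theta_c<\Theta(\lambda)$. For $\theta_c<\theta<\Theta(\lambda)$ we have $h_\lambda(1)<0$. By continuity in $\theta$, $S_-<1$ on this interval, and hence also $S_+<1$. Moreover $S_+>\theta$, because $g<0$ on $[0,\theta)$. Therefore $g(S_+)>0$.

The rates $F(c_1;S)$ and $F(c_2;S)$ are quadratic polynomials in $(S_1,S_2)$. As $c_2/c_1\to\infty$, their coefficients converge to those of
\[
h_\lambda(S_1)\qquad\text{and}\qquad\int_0^\infty g(S_1+S_2e^{-s})\,d\gamma=g(S_1)+2^{-\lambda}g'(S_1)S_2-3^{-\lambda}S_2^2,
\]
respectively. For $S_1=S_+$ the second polynomial has exactly one positive zero $S_2$, and its slope there is negative. Since $h_\lambda'(S_+)<0$, the limiting system has a positive equilibrium whose Jacobian is triangular with negative diagonal. This sink persists for large $c_2/c_1$. At every other peak we take the sink $0$. Proposition \ref{local} now provides the stable steady state.
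\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Let $S\neq0$, let $i$ be the first species present, and put $r_j=c_j/c_i$, so that $r_j\geq1$ whenever $S_j>0$. Let $W=\sum_jS_je^{-r_js}$. Since $(1+r_j)(1+r_l)\geq\frac43(1+r_j+r_l)$ for $r_j,r_l\geq1$, we have
\[
\int W^2d\gamma\geq(4/3)^\lambda\Big(\int W\,d\gamma\Big)^2.
\]
Consequently
\[
F(c_i;S)=-\theta+(1+\theta)\int W\,d\gamma-\int W^2d\gamma\leq-\theta+\tfrac14(1+\theta)^2(3/4)^\lambda<0.
\]
So $0$ is the only equilibrium. It is a sink, and Theorem \ref{thm1} applies.

(iii) First we show $S_+>1$. If $\theta<\theta_c$, this holds because $h_\lambda(1)>0$. If $\theta\geq\theta_c$, then $S_+^2>S_-S_+\geq1$ by \eqref{roots}. Thus both $f(0^+)=-\theta$ and $f(\infty)=g(S_+)$ are negative. By Proposition \ref{uni}, $f$ is positive exactly between $1$ and a second zero $\rho\in(0,\infty)$, and $\rho-1$ has the sign of $f'(1)$. Using $h_\lambda(S_+)=0$, we compute
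\[
f'(1)=\lambda\Big(\tfrac12(1+\theta)2^{-\lambda}S_+-\tfrac23\,3^{-\lambda}S_+^2\Big)=-\lambda\,h_{\lambda+1}(S_+).
\]
Now $(Sh_{\lambda+1}(S))'=h_\lambda(S)$. Hence $Sh_{\lambda+1}(S)$ is negative on $(0,S_-]$, and its maximum over $[S_-,\infty)$ is attained at $S_+$. So $h_{\lambda+1}(S_+)$ has the sign of $\max_{S>0}h_{\lambda+1}$, which is the sign of $\Theta(\lambda+1)-\theta$. This proves the assertion on $\rho-1$.

For $\lambda=1$, the expression $(r+1)(r+2)f(r)$ is a quadratic in $r$ with leading coefficient $g(S_+)$ and constant term $-2\theta$. The product of its zeros gives the formula for $\rho$.

(ii) The equilibrium $0$ is a sink, and equilibria with two species are hyperbolic and unstable by Proposition \ref{saddle}. Since $h_\lambda'(S_\pm)\neq0$, \eqref{eigs} shows that hyperbolicity can fail only if $f_S(r)=f_S(1)=0$ for some $S=S_\pm$ and some $r=c_j/c_i\neq1$.

Subtracting these two equations gives $S=(1+\theta)k(r)$, with $k(r)$ independent of $\theta$. Substituting back determines $\theta/(1+\theta)^2$ in terms of $r$ and $\lambda$. So each ordered pair $(i,j)$ excludes at most one $\theta\in(0,1)$. For all other $\theta$, Theorem \ref{thm1} applies.

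As $h_\lambda'(S_-)>0>h_\lambda'(S_+)$, the non-zero sinks at a peak are, by \eqref{eigs}, the uninvadable species with height $S_+$. Species $1$ is uninvadable if $\rho\leq1$, and species $N$ is uninvadable if $\rho\geq1$. There are thus $1+\nu\geq2$ sinks at each peak, and they can be chosen independently.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
At a peak with $b=0$ and $g(0)<0$ we have $g<0$. The only equilibrium there is $0$, and it is a sink.

Now consider a peak with $g(0)>0$. By Proposition \ref{uni}, for $S\neq0$ the function $F(\cdot\,;S)$ has at most one zero. It is positive to the left of this zero and negative to the right. So a non-zero equilibrium contains only one species. Since $h(0)>0$ and $h(S)<0$ for large $S$, Lemma \ref{huni} shows that $h$ has a unique zero $\bar S$, and that $h'(\bar S)<0$. By \eqref{eigs}, all equilibria are hyperbolic. The equilibrium $(\bar S,0,\dots,0)$ is a sink, and $F(c_1;S)>0$ at every other equilibrium, including $0$.

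Thus Theorem \ref{thm1} applies, and \eqref{ode} has exactly one sink. By Proposition \ref{local}(iii), the corresponding steady state has the form $(u_1^*,0,\dots,0)$.

Let $u_1(\cdot,0)\not\equiv0$, and suppose that $u$ converges to a different steady state, with total density $\hat U$ and equilibrium $\hat S$. Then $F_m(c_1;\hat S^m)>0$ for some $m$. The principal eigenvalue of $\cL_1+g(x,\hat U)$ is
\[
\Lambda=\sup_{\varphi\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega e^{c_1\chi A}\big(g(x,\hat U)\varphi^2-d_1|\nabla\varphi|^2\big)}{\int_\Omega e^{c_1\chi A}\varphi^2}.
\]
Taking $\varphi=\zeta_m$ and using \eqref{gamma}, we get $\Lambda\geq F_m(c_1;\hat S^m)+o(1)>0$. For large $t$ we have $g(x,U)\geq g(x,\hat U)-\Lambda/2$, and $u_1>0$ on $\bar\Omega$. By comparison with the principal eigenfunction, $u_1$ grows exponentially. This contradicts Proposition \ref{apriori}.
\end{proof}

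\section{Discussion}\label{sec5}
Under large advection, the geometry of a peak affects competition only through the exponent $\lambda$. Sharp peaks, with $\lambda\geq1$, have at most one stable occupant. At flatter peaks the spike of one species can lie between the Allee threshold and the carrying capacity. It then shelters a much more advective species, which could not invade the empty peak.

At sharp peaks a strong Allee effect still supports diversity across the habitat, since sufficiently different strategies can hold different peaks. It can also reverse the selection against strong advection found in \cite{CHL}. For $\Theta(\lambda+1)<\theta<\Theta(\lambda)$, each resident is displaced by a slightly more advective mutant. At non-degenerate peaks the total population, which is of order $(c\chi)^{-n/2}$, shrinks with every such replacement.

Several questions remain. Our $\chi_0$ depends on the ratios $c_j/c_i$, and we have not treated ratios that tend to $1$ or to $\infty$ together with $\chi$. Theorem \ref{thm1} does not cover parameter values at which \eqref{ode} has a non-hyperbolic equilibrium. Boundary peaks are included only under (H2b). Finally, we have not considered competitors whose advection stays bounded, such as the ideal free disperser of \cite{CR,KW}.

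\end{document}
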